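# Stark–Wannier ladders at every field strength: existence and a Weyl law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stark–Wannier resonances were known to exist in asymptotic regimes (weak field, strong field, semiclassical limit), and for the cosine potential at special fields. We prove that every non-constant trigonometric polynomial potential has infinitely many resonance ladders at every field strength, and we find the exact growth order of their counting function. An explicit Weyl law holds if and only if an arithmetic parameter of the field is irrational. For every non-constant entire potential there are infinitely many ladders at almost every field. For potentials analytic in a strip, we obtain exponentially small widths in a weak field without a finite-gap assumption.

## 1. Results

Let $V$ be real, $2\pi$-periodic, of mean zero, and holomorphic in a strip $|\operatorname{Im}x|<R$, where $0<R\le\infty$. For $F>0$ put
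$$H=-\frac{d^2}{dx^2}+V(x)-Fx\quad\text{on }L^2(\mathbb R),\qquad h=2\pi F .$$
Other periods, means and signs of the field reduce to this case by scaling, an energy shift and reflection.

The resolvent kernel continues meromorphically from $\operatorname{Im}E>0$ to $\operatorname{Im}E>-RF$ ([HH]; see also §2). Its poles are the *resonances*. They form *ladders* $E+h\mathbb Z$, and $-\operatorname{Im}E$ is the *width* of the ladder. Ladders are counted with the order of the pole. Let $\mathcal N(t)$ be the number of ladders of width at most $t$.

### Previous results

- Agler and Froese [AF] proved that resonances exist when $V$ is a trigonometric polynomial and $F$ is large.
- Existence in the semiclassical limit is proved in [BG, CH].
- For finite-gap potentials and small $F$, ladders and their exponentially small widths are treated in [BD, GMS, BuG].
- Sacchetti's theorem [S] concerns general analytic $V$. If the $N$-th gap of $-d^2/dx^2+V$ is open, there are $N$ ladders for $0<F<F_N$. The widths obtained there are $O(F^2)$, and exponential smallness is conjectured [S, Remark 2].
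- For the cosine potential, Fedotov and Klopp [FK] gave, with a sketch of proof, the asymptotics of the Fourier coefficients of the inverse reflection coefficient. When $\pi F$ is rational (in our units), they described the ladders far from the real axis.

### New results

**Theorem A.** Let $V=\sum_{|n|\le d}v_ne^{inx}$, with $d\ge1$ and $v_d\ne0$, and let $F>0$ be arbitrary.

1. There are infinitely many ladders. For some $c,C>0$ and all large $t$,
$$c\,e^{dt/(2F)}\le\mathcal N(t)\le C\,e^{dt/(2F)}.$$
2. If $\pi F$ is irrational, then
$$\mathcal N(t)\sim|v_d|^{1/2}e^{dt/(2F)}\qquad(t\to\infty),\tag{1.1}$$
and the real parts of these ladders become equidistributed modulo $h$.
3. If $\pi F$ is rational, (1.1) is false.

**Theorem B.** Let $V$ be entire and non-constant. For each $N$, the set of $F>0$ for which there are at least $N$ ladders is open and has a complement of measure zero. Hence there are infinitely many ladders for all $F$ in a dense $G_\delta$ set of full measure.

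Let $M(\lambda)$ be the monodromy matrix of $-\psi''+V\psi=\lambda\psi$. In a gap its eigenvalues have moduli $e^{\pm2\pi\gamma(\lambda)}$ with $\gamma(\lambda)>0$.

**Theorem C.** Let $R>0$ be arbitrary and let the $N$-th gap be open. Let $S$ be the integral of $\gamma$ over that gap. For every $S'\in(0,S)$ and all sufficiently small $F$, there are at least $N$ ladders of width at most $e^{-S'/F}$.

Theorem C strengthens the existence theorem of [S] under the same hypotheses, and gives the exponential smallness conjectured there. Its form is optimal up to the constant, since all widths exceed $e^{-C/F}$ [AB]. Theorems A and B remove the smallness of $F$ and give infinitely many ladders. No result of [S] or [FK] is used. We do not decide whether the exceptional set in Theorem B can be non-empty.

Below, $W(\psi_1,\psi_2)=\psi_1\psi_2'-\psi_1'\psi_2$, and $c,C$ are positive constants that may change from line to line.

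## 2. The Jost function

### 2.1. Liouville–Green solutions

The equation $H\psi=E\psi$ reads
$$\psi''+Q\psi=0,\qquad Q=E+Fx-V(x).$$
Take a path starting at $a$ (possibly at infinity) on which $Q\ne0$, and a branch $p=Q^{1/2}$ along it. Put $\xi=\int p\,dx$ and $\Omega=p^{-1/2}(p^{-1/2})''$, so that
$$|\Omega|\le|Q''||Q|^{-3/2}+|Q'|^2|Q|^{-5/2}.$$
Call the path *admissible* for $p$ if $\int|\Omega||dx|<\infty$ and $|e^{-2i(\xi(x)-\xi(t))}|\le K$ whenever $t$ precedes $x$. The second condition holds with $K=1$ if $\operatorname{Re}(ip\,dx)\ge0$. On an admissible path, iteration of
$$\varepsilon(x)=-\frac1{2i}\int_a^x\bigl(1-e^{-2i(\xi(x)-\xi(t))}\bigr)\Omega(t)(1+\varepsilon(t))\,dt\tag{2.1}$$
gives a solution
$$\psi=p^{-1/2}e^{i\xi}(1+\varepsilon),\qquad |\varepsilon|,\ |\varepsilon'/p|\le\exp\Bigl(K\int_a^x|\Omega||dt|\Bigr)-1;$$
see [O, Ch. 6]. The solution is determined by an initial piece of the path. It inherits continuous or holomorphic dependence on parameters. Every formula of this type below also holds for the derivative, with the extra factor $\pm ip$.

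### 2.2. The outgoing and decaying solutions

Put
$$p_0=(E+Fx)^{1/2},\qquad\Theta=\tfrac2{3F}(E+Fx)^{3/2},\qquad\Lambda=\operatorname{Re}(E+Fx).$$
Branches are principal unless stated otherwise. Fix $\rho\in(0,R)$, let $F$ be bounded, and suppose $|\operatorname{Im}x|\le\rho$ and $\operatorname{Im}E\ge-\rho F$.

For large $\Lambda$, go from $+\infty$ along $\operatorname{Im}x=\rho$, and then vertically down to $x$. We have $p-p_0=-V/(2p_0)+O(|p_0|^{-3})$, and $V$ has a bounded primitive. Integration by parts shows that $\int(p-p_0)$ over any part of this path is $O(F^{-1}\Lambda^{-1/2})$. The same bound holds for $\int|\Omega|$. Since $\operatorname{Re}(ip_0\,dx)\ge0$, the path is admissible. We obtain a solution with
$$f(x,E)=p^{-1/2}e^{i\Theta}\bigl(1+O(F^{-1}\Lambda^{-1/2})\bigr),\tag{2.2}$$
uniformly whenever $\Lambda$ is large and $F^{-1}\Lambda^{-1/2}$ is small.

On any horizontal line where $\operatorname{Im}(E+Fx)\ge0$, these asymptotics determine $f$, because the Wronskian of two such solutions tends to zero. So $f$ does not depend on $\rho$, and it is holomorphic in $\operatorname{Im}E>-RF$.

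Similarly, follow the real axis from $-\infty$ to $\operatorname{Re}x-1$, and then the segment to $x$. This gives a solution $u$, entire in $E$ and real for real $x,E$, with
$$u(x,E)=(-Q)^{-1/4}e^{-\frac2{3F}(-E-Fx)^{3/2}}\bigl(1+O(F^{-1}|\Lambda|^{-1/2})\bigr)\tag{2.3}$$
for large negative $\Lambda$ and bounded $\operatorname{Im}E$. By uniqueness,
$$f(x+2\pi,E)=f(x,E+h),\qquad u(x+2\pi,E)=u(x,E+h).\tag{2.4}$$
Thus $W(u,f)$ is $h$-periodic in $E$, and we can define
$$J(w)=\frac{W(u,f)}{2ie^{i\pi/4}},\qquad w=e^{iE/F}.$$

**Lemma 1.** $J$ is holomorphic in $|w|<e^R$, satisfies $J(0)=1$, and has no zeros in $|w|\le1$. Its zeros correspond to the ladders, with multiplicity. A zero $w$ has width $F\log|w|$.

*Proof.* Fix $F$ and let $\operatorname{Im}E\to+\infty$. The whole real axis is admissible for $p$ from the right and for $-p$ from the left. Both $\int|\Omega|$ and $\int(p-p_0)$ are $O((\operatorname{Im}E)^{-1/2})$. So, uniformly in $\operatorname{Re}E$ and real $x$,
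$$f=p^{-1/2}e^{i\Theta}(1+o(1)),\qquad u=e^{i\pi/4}p^{-1/2}e^{-i\Theta}(1+o(1)).\tag{2.5}$$
Hence $J\to1$ as $w\to0$.

For $\operatorname{Im}E>0$, $f$ is square integrable at $+\infty$. Self-adjointness gives $J\neq0$ there, and the resolvent kernel is
$$G(x,x';E)=-u(x,E)f(x',E)/W(u,f),\qquad x\le x'.$$
This formula provides the continuation and identifies its poles, since $u$ and $f$ never vanish identically.

Put $f^*(x,E)=\overline{f(\bar x,\bar E)}$ and $J^\#(w)=\overline{J(1/\bar w)}$. For real $E$ we have $W(f,f^*)=-2i$, and therefore
$$u=e^{-i\pi/4}J^\#f+e^{i\pi/4}Jf^*.\tag{2.6}$$
On $|w|=1$ we have $J^\#=\bar J$, so $J\ne0$ there. ∎

## 3. Proof of Theorem C

We pass from quasimodes to resonances, in the spirit of [TZ], using the scattering phase. Fix $S''\in(S',S)$ and an interval $[\lambda_0,\lambda_1]$ inside the gap with $\int_{\lambda_0}^{\lambda_1}\gamma\ge S''$. Put
$$\epsilon=e^{-S''/F},\qquad L=N+2,\qquad X=F^{-4}.$$

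**Step 1: quasimodes.** On $[\lambda_0,\lambda_1]$ choose smooth real unit eigenvectors $e_\pm(\lambda)$ of $M(\lambda)$, with $e_-$ the contracting one. Let $n_1=\lfloor\lambda_1/h\rfloor$ and $b=2\pi n_1$. Let $H'$ be the self-adjoint realization of $H$ on $(-\infty,b)$ with the boundary condition $(\psi,\psi')(b)\parallel e_-(n_1h)$. Its spectrum is discrete.

We claim that $H'$ has at least $NL-2$ eigenvalues in $[0,Lh)$. By oscillation theory and (2.4), the number of Dirichlet eigenvalues in $[0,Lh)$ equals the number of zeros of $u(\cdot,0)$ in $[b,b+2\pi L)$. There $Fx>\lambda_0$, and a real Floquet solution at energy $\lambda_0$ has $N$ zeros per period. Sturm comparison gives at least $NL-1$ zeros of $u$. By interlacing, changing the boundary condition loses at most one eigenvalue. This proves the claim.

Take $NL-2$ such eigenvalues $E_i$, with orthonormal eigenfunctions $\psi_i$. For $nh\in[\lambda_0,\lambda_1]$ write
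$$(\psi_i,\psi_i')(2\pi n)=\alpha_ne_-(nh)+\alpha_n'e_+(nh).$$
The transfer matrix over $[2\pi n,2\pi(n+1)]$ is $M(nh)+O(F)$. Downward induction from $n_1$ gives
$$|\alpha_n'|\le|\alpha_n|,\qquad|\alpha_n|\ge(1-CF)e^{2\pi\gamma(nh)}|\alpha_{n+1}|.$$
The coefficient $Q$ is bounded in this region, so $\|\psi_i\|=1$ implies $\alpha_n=O(1)$. Also $\sum2\pi\gamma(nh)\ge S''/F-C$. Hence $\psi_i,\psi_i'=O(\epsilon)$ on $[b-2\pi,b]$.

Let $0\le\chi\le1$ be a smooth cutoff of fixed shape, equal to $1$ for $x\le b-2\pi$ and to $0$ for $x\ge b-\pi$. Then $\|\chi\psi_i\|=1-o(1)$ and $\|(H-E_i)\chi\psi_i\|=O(\epsilon)$. With $I=\bigcup_i[E_i-\epsilon/F,E_i+\epsilon/F]$, the spectral theorem gives
$$\|\mathbf 1_I(H)\chi\psi_i\|=1-o(1).$$

**Step 2: the scattering phase.** For real $E$ write $J=|J|e^{-i(\theta(E)+\pi/4)}$. By (2.6),
$$\phi:=\frac{u}{2|J|}=\operatorname{Re}(e^{i\theta}f),\qquad\operatorname{Im}G(x,x';E)=\phi(x)\phi(x').$$
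Stone's formula and Bessel's inequality give
$$NL-2-o(1)=\frac1\pi\int_I\sum_i|\langle\chi\phi,\psi_i\rangle|^2dE\le\frac1\pi\int_I\int_{-\infty}^X\phi^2\,dx\,dE.\tag{3.1}$$
For $|E|\le1$ and $|\operatorname{Im}E|\le F^3$, (2.2) gives $f(X,E)=O(F^{3/4})$ and $f'(X,E)=O(F^{-3/4})$. By Cauchy's estimate, an $E$-derivative costs a factor $O(F^{-3})$. Using $\operatorname{Im}(\bar ff')=1$, we get
$$\int_{-\infty}^X\phi^2dx=(\phi'\partial_E\phi-\phi\,\partial_E\phi')(X)=\theta'(E)+O(F^{-3}).\tag{3.2}$$

**Step 3: zeros.** Fix $\rho\in(0,R)$. Take $\operatorname{Im}E=-\rho F$, $|\operatorname{Re}E|\le h$ and $\operatorname{Im}x=\rho$, so that $E+Fx$ is real. By (2.2) and (2.3), the Cauchy data of $f$ at $\operatorname{Re}x=X$ and of $u$ at $\operatorname{Re}x=-X$ are $O(F^{-1})$. In between, $|Q|^{1/2}=O(F^{-3/2})$. Gronwall's inequality, applied to $(\psi,F^{3/2}\psi')$, gives $\log|J|\le F^{-6}$ on $|w|=e^\rho$.

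Since $J(0)=1$, Jensen's formula shows that $J$ has $O(F^{-6})$ zeros $w_k$ in $|w|\le e^{\rho/2}$. The Borel–Carathéodory inequality, applied to the logarithm of $J/\prod(w-w_k)$, gives
$$J'/J=\sum_k(w-w_k)^{-1}+O(F^{-6})\qquad(|w|=1).$$
Therefore
$$\theta'(E)=\sum_k\frac1{2F}\,\frac{|w_k|^2-1}{|w_k-w|^2}+O(F^{-7}).$$
The $k$-th term is positive, has integral $\pi$ over a period, and is at most $C/(F\log|w_k|)$. The set $I$ has measure $O(\epsilon/F)$ and lies in $L+1$ periods. So (3.1) and (3.2) yield
$$NL-2-o(1)\le(L+1)\,\mathcal N(e^{-S'/F})+O(F^{-8}\epsilon\,e^{S'/F}).$$
The error tends to zero, and $NL-2=(N-1)(L+1)+1$. Hence $\mathcal N(e^{-S'/F})\ge N$. ∎

## 4. Proof of Theorem B

We use complex fields, as Avron did [A], and subharmonic dependence of resonances on a parameter, as Christiansen did [C].

**Infinitely many gaps are open.** By the Its–Matveev formula [IM], a real periodic potential with finitely many open gaps has the form $\text{const}-2(\log\vartheta)''$. Here $\vartheta(x)$ is a Riemann theta function restricted to a complex line, so it is entire of order at most $2$. If $V$ is entire, $\vartheta$ has no zeros. Then $\log\vartheta$ is a quadratic polynomial and $V$ is constant, contrary to the hypothesis. By Theorem C, therefore, for each $N$ there are at least $N$ ladders when $F$ is small.

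**Complex fields.** Put $E=-Fz$ and $x=y+z$ with $y\in\mathbb R$, so that $w=e^{-iz}$. The equation becomes
$$\psi''+(Fy-V(y+z))\psi=0.$$
The solutions $f$ and $u$ are those with the asymptotics
$$(Fy)^{-1/4}e^{\frac{2i}3F^{1/2}y^{3/2}}\ \ (y\to+\infty),\qquad(F|y|)^{-1/4}e^{-\frac23F^{1/2}|y|^{3/2}}\ \ (y\to-\infty).$$
The estimates of §2.2 show that both half-lines remain admissible, locally uniformly in $(z,F)$, for
$$F\in\Phi=\{F\ne0:\ 0\le\arg F\le\pi/2\}.$$
So $J(w;F)$ is continuous on $(\mathbb C\setminus\{0\})\times\Phi$, holomorphic in $w$, and holomorphic in $F$ inside $\Phi$. For $F>0$ its Laurent coefficients of negative index vanish and its constant coefficient is $1$. By Schwarz reflection the same holds on all of $\Phi$. Thus $J(\cdot\,;F)$ is entire, with $J(0;F)=1$.

**Subharmonicity.** List the reciprocals of the zeros of $J(\cdot\,;F)$ by decreasing modulus, adding zeros to the list if it is finite. Let $\Pi_N(F)$ be the modulus of the product of the first $N$. By Rouché's theorem, $\Pi_N$ is continuous on $\Phi$. It is positive exactly when there are at least $N$ zeros. This proves openness.

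Suppose $\Pi_N(F_0)>0$ at an interior point. Choose a circle $|w|=r$ that encloses at least $N$ zeros and passes through none. For $F$ near $F_0$, the reciprocals of the enclosed zeros are the eigenvalues of a holomorphic companion matrix. Let $A(F)$ be its $N$-th exterior power. Then $\Pi_N(F)$ is the spectral radius of $A(F)$. So $\log\Pi_N$ is the decreasing limit of the subharmonic functions $2^{-l}\log\|A(F)^{2^l}\|$. At points where $\Pi_N=0$ the sub-mean inequality is trivial. Hence $\log\Pi_N$ is subharmonic inside $\Phi$, or identically $-\infty$.

Suppose $\Pi_N$ vanished on a subset of $(0,\infty)$ of positive measure. That set has positive harmonic measure in a suitable half-disc in $\Phi$. The two-constants theorem would give $\Pi_N=0$ on the half-disc, hence on $\Phi$. This contradicts the existence of $N$ ladders for small $F>0$. ∎

## 5. Fourier coefficients of the inverse reflection coefficient

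From now on $V$ is as in Theorem A and $F$ is fixed. A translation of $x$ shifts all resonances by a real constant, so we may assume $v_{\pm d}=-v$ with $v>0$. Put
$$q=\frac d2,\qquad x_j=\frac{2\pi j}d,\qquad\omega=\frac1{24\pi F},\qquad\beta(\nu)=e^{3\pi i/4}\Bigl(\frac{\nu}{4\pi F}\Bigr)^{1/2}\Bigl(\frac{e\sqrt v}{\nu}\Bigr)^{\nu/q}.$$
By Lemma 1, $J^\#$ and $1/J^\#$ are bounded on $|w|\ge1$. So
$$\mathcal R(w)=\frac{iJ(w)}{J^\#(w)}=\sum_{m\in\mathbb Z}a_mw^m$$
is holomorphic there, and $|\mathcal R|\asymp|J|$.

**Proposition 2.** There are functions $b_0,\dots,b_{d-1}$, holomorphic for large $|\nu|$ in a sector around the positive axis, such that as $m\to+\infty$,
$$a_m=\beta(m)\Bigl[e^{-2\pi i\omega m^3}\sum_{j=0}^{d-1}e^{im(x_j+\pi/d)}b_j(m)+O(e^{-cm})\Bigr].\tag{5.1}$$
As $\nu\to\infty$ in the sector,
$$b_j(\nu)=e^{P_j(\nu)+o(1)},\qquad P_j(\nu)=\sum_{1\le n\le q}c_ne^{inx_j}\nu^{1-n/q},\tag{5.2}$$
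with complex constants $c_n$ independent of $j$.

For $d=1$ the leading term is the one found in [FK], up to normalization. The exponentially small remainder and the analyticity of the $b_j$ are needed when $\omega$ is rational.

*Proof.* Fix a small $\delta>0$ and a large $E_0$. Let
$$\Sigma=\{|E|\ge E_0,\ |\arg E|\le\delta\},\qquad\Sigma_-=\Sigma\cap\{\operatorname{Im}E\le0\},\qquad k=\sqrt E,\qquad\mu=2k.$$
Unless stated otherwise, asymptotics refer to $E\to\infty$ in $\Sigma$.

**Step 1: solutions decaying in the imaginary direction.** On the ray $x=x_j+is$, with $s\ge0$ and $0\le j\le d$, we have uniformly
$$Q=(E+ve^{ds})(1+o(1)),\qquad Q',Q''=O(e^{ds}).$$
The ray, traversed downwards, is admissible, and $\int|\Omega|=O(1/|k|)$. We obtain solutions, holomorphic in $E\in\Sigma$, that satisfy on the ray
$$\varphi_j=p^{-1/2}\exp\Bigl(i\int_{x_j}^xp\Bigr)\bigl(1+O(1/k)\bigr).$$
The last factor tends to $1$ as $s\to\infty$.

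Define $s_*$ by $ve^{ds_*}=4|E|$. Then $Q\neq0$ for $0\le\operatorname{Re}x\le2\pi$ and $\operatorname{Im}x\ge s_*$. Let $\Gamma_j$ be the polygonal path through $x_j$, $x_j+is_*$, $x_{j+1}+is_*$, $x_{j+1}$, and continue $p$ along it. We claim the exact identity
$$W(\varphi_j,\varphi_{j+1})=-2\exp\Bigl(i\int_{\Gamma_j}p\,dx\Bigr).\tag{5.3}$$

Fix $E$ and use the coordinate $\zeta=e^{-iq(x-x_j)}$ between the two rays. They become $\arg\zeta=0$ and $\arg\zeta=-\pi$. As $\zeta\to\infty$,
$$p\sim\sqrt v\,\zeta,\qquad ip\,dx=-(\sqrt v/q)(1+o(1))\,d\zeta.$$
The branch used for $\varphi_{j+1}$ continues to $e^{i\pi}p$. For large $T$, the segment from $\zeta=T$ to $-iT$ is admissible for $p$, and the segment from $-T$ to $-iT$ is admissible for $-p$. On both, $\int|\Omega|=O(1/T)$. So the formulas for both solutions hold at $\zeta=-iT$, with errors tending to zero as $T\to\infty$. Their Wronskian is $(-i/p)(-2ip)\exp(i\int_{\Gamma_j}p)(1+o(1))$. Letting $T\to\infty$ proves (5.3).

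**Step 2: the action.** On $\Gamma_j$ we have $|Q|\asymp|E|$, and the length of the path is $O(\log|E|)$. Deleting $Fx$ and the terms $v_ne^{inx}$ with $n\ge0$ from $Q$ therefore changes $\int p$ by $o(1)$. Put
$$t_0=(v/E)^{1/d},\qquad t=t_0e^{-i(x-x_j)},\qquad\lambda=e^{ix_j}E^{-1/d}.$$
The remaining part of $Q$ is $E\,\Pi(t,\lambda)$, where
$$\Pi(t,\lambda)=1+t^d-\sum_{n=1}^{d-1}v_{n-d}\,v^{(n-d)/d}\lambda^nt^{d-n}.$$
Hence $i\int_{\Gamma_j}p\,dx=-k\int\Pi^{1/2}\,dt/t+o(1)$.

The $t$-path consists of two radial segments joined by an arc of $|t|^d=4$. Subtract from $\Pi^{1/2}$ its value at $t=0$, which is $+1$ on the first segment and $-1$ on the second. Then extend both segments to $0$. Since $|\lambda|\asymp|t_0|$, the extension costs $O(1/E)$. Thus
$$\int\Pi^{1/2}\frac{dt}t=-2\log t_0+g(\lambda)+O(1/E).$$
The function $g$ is holomorphic near $0$ and independent of $j$. By Cauchy's theorem it is also independent of $\arg t_0$.

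For $\lambda=0$, a primitive is $d^{-1}\bigl(2y+\log\frac{y-1}{y+1}\bigr)$ with $y=(1+t^d)^{1/2}$. The variable $y$ runs from near $1$ to near $-1$ outside $[-1,1]$. This gives $g(0)=(4/d)\log(2/e)$. Expanding $g$ in its Taylor series, we obtain
$$\exp\Bigl(i\int_{\Gamma_j}p\Bigr)=\Bigl(\frac{e\sqrt v}\mu\Bigr)^{\mu/q}e^{P_j(\mu)+o(1)},\tag{5.4}$$
with $P_j$ of the form (5.2).

**Step 3: a substitute for $f^*$ in the whole sector.** For $E\in\Sigma_-$, conjugating (2.2) gives
$$f^*=p^{-1/2}e^{-i\Theta}(1+O(1/k))\qquad(0\le\operatorname{Re}x\le2\pi,\ |\operatorname{Im}x|\le1).$$
We construct a solution that is exponentially close to $f^*$ on $\Sigma_-$ and keeps this form on all of $\Sigma$.

For $E\in\Sigma$, the segments from $-i$ to the points of $[0,2\pi]$ satisfy $\operatorname{Re}(-ip\,dx)\ge c|k||dx|$, and on them $\Omega=O(k^{-3})$. Let $\tilde f$ be the corresponding solution for the branch $-p$. In the derivative of (2.1) the kernel is $O(|k|e^{-c|k||x-t|})$, so
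$$\tilde f'/\tilde f=-ip-p'/(2p)+O(k^{-3})\quad\text{on }[0,2\pi].$$
Since $V$ has mean zero, $\int_0^{2\pi}(p-p_0)=O(k^{-3})$. Let $D(E)$ be the value of $p^{-1/2}e^{-i\Theta}$ at $x=0$. Then
$$\frac{\tilde f(2\pi,E)}{\tilde f(0,E)}=e^{\eta(E)}\frac{D(E+h)}{D(E)},$$
with $\eta$ holomorphic and $O(|E|^{-3/2})$. Normalize $\tilde f$ by
$$\tilde f(0,E)=D(E)\exp\Bigl(-\sum_{n\ge0}\eta(E+nh)\Bigr).$$
Then $\tilde f(2\pi,E)=\tilde f(0,E+h)$, and $\tilde f=p^{-1/2}e^{-i\Theta}(1+O(1/k))$ on the segments.

Now let $E\in\Sigma_-$. The product $\tilde ff^*$ grows by a factor of at least $e^{c|k|}$ from $-i$ to any point of $[0,2\pi]$. Evaluating the constant $W(\tilde f,f^*)$ at $-i$ therefore gives
$$(f^*)'/f^*-\tilde f'/\tilde f=O(e^{-c|k|})\quad\text{on }[0,2\pi].$$
By (2.4), the ratio $f^*(0,E)/\tilde f(0,E)$ changes by a factor $1+O(e^{-c|k|})$ when $E$ is replaced by $E+h$. It tends to $1$ along $E+nh$. So it equals $1+O(e^{-c|k|})$, with a smaller $c$. Evaluating Wronskians at $x_j$, we find
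$$W(\varphi_j,\tilde f)=-2i\exp\Bigl(-\frac{i\mu^3}{12F}-\frac{i\mu x_j}2+o(1)\Bigr)\quad\text{on }\Sigma,\tag{5.5}$$
$$W(\varphi_j,f^*)=W(\varphi_j,\tilde f)\bigl(1+O(e^{-c|k|})\bigr)\quad\text{on }\Sigma_-.\tag{5.6}$$

**Step 4: a difference equation.** For a solution $\psi$ with $W(\psi,f^*)\ne0$, define $Z[\psi]$ by $\psi\propto f+Z[\psi]f^*$. By (2.6), $Z[u]=\mathcal R$. Since $W(f,f^*)=-2i$,
$$Z[\psi]=-\frac{W(\psi,f)}{W(\psi,f^*)},\qquad Z[\psi_1]-Z[\psi_2]=\frac{2i\,W(\psi_1,\psi_2)}{W(\psi_1,f^*)W(\psi_2,f^*)}.\tag{5.7}$$
Put $Z_j(E)=Z[\varphi_j]$ on $\Sigma_-$. The first formula, evaluated at $x=0$, shows that $Z_0(E)\to0$ as $E\to+\infty$ on the real axis.

The functions $\varphi_d(x+2\pi,E)$ and $\varphi_0(x,E+h)$ solve the same equation and decay along the same ray, so they are proportional. By (2.4), $Z_d(E)=Z_0(E+h)$. Summing the differences $Z_j-Z_{j+1}$ gives
$$Z_0(E)-Z_0(E+h)=\sum_{j=0}^{d-1}g_j(E)\bigl(1+O(e^{-c|k|})\bigr)\quad\text{on }\Sigma_-,\tag{5.8}$$
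where
$$g_j=\frac{2i\,W(\varphi_j,\varphi_{j+1})}{W(\varphi_j,\tilde f)W(\varphi_{j+1},\tilde f)}.$$
The $g_j$ are holomorphic on all of $\Sigma$. By (5.3)–(5.5),
$$g_j=i\,e^{i\mu^3/(6F)}e^{L_j(\mu)+o(1)},\qquad L_j(\mu)=i\mu\Bigl(x_j+\frac\pi d\Bigr)+\frac\mu q\log\frac{e\sqrt v}\mu+P_j(\mu).$$

**Step 5: the saddle point.** For $\mu=\nu(1+\tau)$ and $E=\mu^2/4$,
$$\frac{\mu^3}{6F}-\frac{\nu E}F=-2\pi\omega\nu^3+\frac{\nu^3}F\Bigl(\frac{\tau^2}4+\frac{\tau^3}6\Bigr).\tag{5.9}$$
For large $\nu$ with $|\arg\nu|<\delta/8$, let $\mathcal C_\nu\subset\Sigma$ be the arc $\tau=e^{i\pi/4}s$, $|s|\le\delta/4$. Define the holomorphic functions $b_j$ by
$$\frac1h\int_{\mathcal C_\nu}g_j(E)e^{-i\nu E/F}dE=\beta(\nu)\,e^{-2\pi i\omega\nu^3}e^{i\nu(x_j+\pi/d)}\,b_j(\nu).\tag{5.10}$$
On this arc the last term of (5.9) contributes a factor of modulus at most $e^{-c|\nu|^3s^2}$. Also $L_j(\mu)-L_j(\nu)=O(|s\nu|\log|\nu|)$. Rescale $s$ by $|\nu|^{-3/2}$ and use dominated convergence. The Gaussian prefactor is
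$$\frac ih\cdot\frac{\nu^2}2\,e^{i\pi/4}\Bigl(\frac{4\pi F}{\nu^3}\Bigr)^{1/2}=e^{3\pi i/4}\Bigl(\frac\nu{4\pi F}\Bigr)^{1/2},$$
which proves (5.2). For $\nu=m$, the same argument bounds the integral of the absolute value by $|\beta(m)|e^{o(m)}$.

**Step 6: the Fourier coefficient.** Let $E_1$ be the initial point of $\mathcal C_m$, so that $\operatorname{Im}E_1\le-cm^2$. Then
$$ha_m=\int_{E_1}^{E_1+h}\mathcal R\,e^{-imE/F}dE.$$
On this segment $|W(u,f^*)|=2|J^\#|\ge c$, and the conjugate of (2.5) gives $|W(u,\varphi_0)|\le C|e^{i\mu^3/(12F)}|$. By (5.5)–(5.7), $|\mathcal R-Z_0|\le C|e^{i\mu^3/(6F)}|$. By (5.9), replacing $\mathcal R$ with $Z_0$ in the integral costs $O(e^{-cm^3})$.

Now use Cauchy's theorem, the $h$-periodicity of $e^{-imE/F}$, and $Z_0(+\infty)=0$. They give
$$ha_m=\int_{E_1}^{+\infty}\bigl(Z_0(E)-Z_0(E+h)\bigr)e^{-imE/F}dE+O(e^{-cm^3}).$$
The path follows $\mathcal C_m$ to $m^2/4$ and then the real axis, so it lies in $\Sigma_-$.

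Insert (5.8). Its error terms contribute $O(|\beta(m)|e^{-cm})$. On the arc this follows from Step 5. On the half-line it follows because $(e\sqrt v/\mu)^{\mu/q}$ is decreasing and $P_j(\mu)=o(\mu)$.

In the main terms, replace the half-line by the upper half of $\mathcal C_m$, followed by a horizontal ray in the $\tau$-plane. In the region swept out, $\tau=\tau_1+i\tau_2$ with $\tau_1\ge\tau_2\ge0$. There
$$\operatorname{Im}(\tau^2/4+\tau^3/6)\ge\tau_1\tau_2/2,\qquad e^{L_j(\mu)}=O(e^{-|\mu|}).$$
So the deformation is allowed, and the ray contributes $O(e^{-cm^3})$. Now (5.10) gives (5.1). ∎

## 6. Proof of Theorem A

Rotate $w$ to remove the factor $e^{i\pi m/d}$ from (5.1). Put $\sigma=\sqrt v/q$. Let $n(r)$ count the zeros of $J$ in $|w|\le r$, so that $\mathcal N(t)=n(e^{t/F})$. Call a quantity *negligible* if it is $O(e^{(\sigma-\epsilon)r^q})$ for some $\epsilon>0$. Fix a large integer $m_0$.

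The principle that autocorrelations of Taylor coefficients govern the distribution of zeros comes from Borichev, Nishry and Sodin [BNS]; see also [BBS]. We combine it with limits of shifted coefficient sequences, as in [BS].

### 6.1. Growth and limit functions

Let $A(r)$ be the maximum of $|\beta(m)|\max_j|b_j(m)|\,r^m$ over $m\ge m_0$. Let it be attained at $m=m(r)$; then $m(r)\to\infty$. We have
$$\beta(m+1)/\beta(m)\sim(\sqrt v/m)^{1/q},\qquad b_j(m+1)/b_j(m)\to1.$$
Comparing the maximal term with its two neighbours gives $m(r)\sim\sqrt v\,r^q$. Hence $\log A(r)\sim\sigma r^q$.

Consider the two-sided sequences
$$y_n(r)=a_{m(r)+n}\,r^{m(r)+n}/A(r),\qquad n\in\mathbb Z.$$
They are uniformly bounded, by (5.1) and the boundedness of $(a_m)$. Every sequence $r\to\infty$ has a subsequence along which they converge pointwise to
$$y_n=\pi_n\exp(-2\pi i\omega n^3+i\alpha n^2+i\alpha'n),\tag{6.1}$$
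where $\alpha,\alpha'$ are real and $(\pi_n)$ is $d$-periodic and not identically zero. To see this, make $m(r)$ constant modulo $d$, and make the phases and the ratios $b_j(m)/\max_l|b_l(m)|$ converge. The limit is non-zero because the characters $n\mapsto e^{inx_j}$ are linearly independent.

Cauchy's inequality now gives $\max_{|w|=r}|\mathcal R|\ge cA(r)$ for large $r$. Summing the series gives $\max_{|w|=r}|\mathcal R|\le C_\epsilon A((1+\epsilon)r)$. Thus
$$\log\max_{|w|=r}|J|\sim\sigma r^q.\tag{6.2}$$
Jensen's formula yields $n(r)=O(r^q)$, which is the upper bound in part 1.

The subharmonic functions $U_r(z)=r^{-q}\log|J(rz)|$ are locally uniformly bounded above, and $U_r(0)=0$. By [H, Theorem 4.1.9], every sequence $r\to\infty$ has a subsequence along which $U_r$ converges in $L^1_{\rm loc}$ to a subharmonic function $U$, and
$$\limsup\,\sup_KU_r\le\sup_KU\quad\text{for every compact }K.\tag{6.3}$$
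Along it, the measures $r^{-q}\sum_{J(w)=0}\delta_{w/r}$ converge vaguely to $\Delta U/2\pi$. By (6.2) and (6.3),
$$\max_{|z|=s}U=\sigma s^q\quad\text{for every }s>0.\tag{6.4}$$

### 6.2. Irrational $\omega$: proof of part 2

We show that every limit $U$ equals $\sigma|z|^q$. Otherwise, upper semicontinuity and (6.3) give a sequence of radii and a fixed arc of angles on which $\mathcal R(re^{i\theta})$ is negligible. Take a smooth function $\tau\not\equiv0$ supported in this arc, and put $\tau_n=\int\tau(\theta)e^{in\theta}d\theta$. For every $l\in\mathbb Z$,
$$\sum_ny_{l+n}(r)\tau_n=A(r)^{-1}\int\tau(\theta)e^{-i(m(r)+l)\theta}\mathcal R(re^{i\theta})\,d\theta\longrightarrow0.$$
So a limit sequence (6.1) satisfies $\sum_ny_{l+n}\tau_n=0$ for all $l$.

Let $n\ne n'$. On each residue class of $l$ modulo $d$, the product $y_{l+n}\overline{y_{l+n'}}$ is a constant times $e^{2\pi iP(l)}$. Here $P$ is a real quadratic polynomial with irrational leading coefficient $-3\omega(n-n')$. By Weyl's equidistribution theorem, its mean over $l$ is zero. Since $(\tau_n)$ is summable,
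$$0=\operatorname{mean}_l\Bigl|\sum_ny_{l+n}\tau_n\Bigr|^2=\operatorname{mean}_l|\pi_l|^2\cdot\sum_n|\tau_n|^2>0,$$
a contradiction.

Thus $U_r\to\sigma|z|^q$. The measure $\Delta(\sigma|z|^q)/2\pi$ is absolutely continuous and rotation invariant. It gives the unit disc mass $q\sigma=\sqrt v$. Hence $n(r)\sim\sqrt v\,r^q$, and the arguments $\operatorname{Re}E/F$ of the zeros are equidistributed. This proves part 2.

### 6.3. Rational $\omega$: proof of part 3

**Lemma 3.** Let $B$ be a linear combination of the $b_j$, and let $\theta_0>0$. Then $\sum_{m\ge m_0}\beta(m)B(m)r^me^{im\theta}$ is negligible, uniformly for $\theta_0\le\theta\le2\pi-\theta_0$.

*Proof.* Write $\nu=\sqrt v\,r^qy$. In the sector,
$$|\beta(\nu)B(\nu)r^\nu|\le C\exp\bigl(\sigma r^q\operatorname{Re}(y-y\log y)+o(|\nu|)\bigr).$$
On $y>0$, the function $y-y\log y$ has its only maximum at $y=1$. Near that point it equals $1-\frac12(y-1)^2+O(|y-1|^3)$. So for any fixed $\eta>0$, the terms with $|y-1|\ge\eta$ have a negligible sum.

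The sum of the other terms is
$$\oint\beta(\nu)B(\nu)r^\nu\frac{e^{i\nu\theta}}{e^{2\pi i\nu}-1}\,d\nu.$$
The contour bounds the rectangle $|\operatorname{Re}y-1|\le\eta$, $|\operatorname{Im}y|\le\eta/2$, with the vertical sides adjusted to half-integer $\operatorname{Re}\nu$. On it the fraction is $O(e^{-\theta_0|\operatorname{Im}\nu|})$.

Up to $o(1)$, the logarithm of the modulus of the integrand, divided by $\sigma r^q$, is at most $1-\frac38\eta^2+O(\eta^3)$ on the vertical sides. On the horizontal sides it is at most $1-q\theta_0\eta/2+O(\eta^2)$. Both bounds are less than $1$ for small $\eta$. ∎

If $\omega$ is rational, the sequences $e^{-2\pi i\omega m^3}e^{imx_j}$ are periodic. Each is therefore a finite combination of sequences $\zeta^m$, with $\zeta$ a root of unity. The remainder in (5.1) and the terms with $m<m_0$ contribute negligibly to $\mathcal R$. By Lemma 3, $\mathcal R$ is negligible on some fixed arc of angles. Jensen's formula and (6.2) give
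$$\limsup_{r\to\infty}\,r^{-q}\int_0^rn(s)\frac{ds}s<\sigma.$$
Formula (1.1) would make this limit equal to $\sigma$. This proves part 3.

### 6.4. The lower bound in part 1

By part 2 we may assume that $\omega$ is rational. Suppose $n(\rho_i)=o(\rho_i^q)$ for some sequence $\rho_i\to\infty$. Choose $r_i\to\infty$ with $r_i=o(\rho_i)$ and $n(\rho_i)=o(r_i^q)$. After passing to a subsequence, $U_{r_i}$ converges to a function $U$ that is harmonic in $\mathbb C$.

By (6.4) for large $s$, $U$ is a polynomial of degree at most $q$. By (6.4) for small $s$, it has no terms of degree less than $q$. So $q$ is an integer, and
$$U=\sigma\operatorname{Re}(\lambda z^q),\qquad|\lambda|=1.\tag{6.5}$$
For odd $d$ this is already a contradiction. Let $d$ be even, and put
$$T=r_i^q,\qquad B^{\rm ev}=\sum_{j\text{ even}}b_j,\qquad B^{\rm odd}=\sum_{j\text{ odd}}b_j.$$
Call a function $B$ *small* if, for some $\epsilon,\eta>0$ and all large $i$,
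$$|B(qn)|\le e^{-\epsilon T}\quad\text{for all integers }n\in[\sigma T,(1+\eta)\sigma T].$$
The small functions form a vector space.

**Neither $B^{\rm ev}$ nor $B^{\rm odd}$ is small.** By (5.2), $P_j(qn)=(-1)^jc_q+\tilde P_j(n)$, where $\tilde P_j$ is a linear combination of the powers $n^{l/q}$ with $0<l<q$. Two real parts $\operatorname{Re}\tilde P_j$ either coincide or have a difference tending to $\pm\infty$. Among the $j$ of a given parity, let $\mathcal J$ be the set of those whose real part is eventually largest. The corresponding sum $B$ satisfies
$$|B(qn)|=e^{o(n)}\Bigl|\sum_{j\in\mathcal J}e^{i\operatorname{Im}\tilde P_j(n)}+o(1)\Bigr|.$$
A non-zero difference of two of these phases has an eventually monotone derivative of size $\asymp n^{\alpha-1}$, for some $0<\alpha<1$. By the Kusmin–Landau inequality, its exponential sum over $[\sigma T,(1+\eta)\sigma T]$ is $O(T^{1-\alpha})$. Pairs of identical phases contribute $1$ to the mean square. So the mean square of the sum over $\mathcal J$ is at least $1-o(1)$ on that interval, and $B$ is not small.

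**Consequences of (6.5).** Write
$$e^{-2\pi i\omega q^3n^3}=\sum_\zeta s(\zeta)\zeta^n\qquad(n\in\mathbb Z),$$
where $s$ is supported on finitely many roots of unity. Put
$$B_\zeta=s(\zeta)B^{\rm ev}+s(-\zeta)B^{\rm odd},\qquad K_\zeta(Y)=\sum_{qn\ge m_0}\beta(qn)B_\zeta(qn)Y^n.$$
Since $e^{iqnx_j}=(-1)^{jn}$, formula (5.1) gives, for $|w|=r_i$ and $Y=w^q$,
$$\frac1q\sum_{l=0}^{q-1}\mathcal R(e^{2\pi il/q}w)=\sum_\zeta K_\zeta(\zeta Y)+\text{negligible}.$$
By (6.3) and (6.5), the left side is negligible when $Y/T$ stays away from $\bar\lambda$. By Lemma 3, averaged over the same rotations, $K_\zeta(\zeta Y)$ is negligible when $Y/T$ stays away from $\bar\zeta$.

Let $\zeta\ne\lambda$. Near $Y/T=\bar\zeta$, the left side and all the other terms are negligible. Hence $K_\zeta$ is negligible on the whole circle $|Y|=T$. Cauchy's inequality gives
$$|\beta(qn)B_\zeta(qn)|T^n\le Ce^{(\sigma-\epsilon)T}.$$
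On the other hand, $|\beta(qn)|T^n=(e\sigma T/n)^ne^{o(n)}\ge e^{(\sigma-\epsilon/2)T}$ for $n\in[\sigma T,(1+\eta)\sigma T]$, if $\eta$ is small. So $B_\zeta$ is small for every $\zeta\ne\lambda$.

**The contradiction.** The vectors $(s(\zeta),s(-\zeta))$ with $\zeta\ne\lambda$ cannot span $\mathbb C^2$, since otherwise $B^{\rm ev}$ would be small. So there is $(x,y)\ne(0,0)$ with $xs(\zeta)+ys(-\zeta)=0$ for all $\zeta\ne\lambda$. This means that, for some constant $\kappa$,
$$e^{-2\pi i\omega q^3n^3}\bigl(x+(-1)^ny\bigr)=\kappa\lambda^n\qquad(n\in\mathbb Z).$$
At $n=0$ we get $\kappa=x+y$. Multiplying the equations for $n=1$ and $n=-1$ gives $\kappa^2=(x-y)^2$. Hence $xy=0$.

It follows that $s$ is supported at a single point $\zeta_0$. Then $B_{\zeta_0}=s(\zeta_0)B^{\rm ev}$ and $B_{-\zeta_0}=s(\zeta_0)B^{\rm odd}$, and neither is small. But one of $\pm\zeta_0$ differs from $\lambda$, so one of them must be small.

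This contradiction shows that $\liminf n(r)/r^q>0$, and completes the proof of Theorem A. ∎
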